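\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Lie}{\pounds}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{LINEARIZED GRAVITY ON CURVED BACKGROUNDS\\ AS AN ABELIAN GAUGE THEORY}

\bigskip

\textbf{Abstract}
\end{center}

On any real-analytic vacuum background of dimension $n\geq 3$, we write the quadratic action of a generally covariant metric theory as a strictly gauge invariant term plus an abelian Chern-Simons term. The gauge field takes values in the Killing vectors of the background, and in Einstein gravity the Chern-Simons coefficient is their twist form. We prove that a strictly gauge invariant local Lagrangian exists if and only if this coefficient is exact. The linearized MacDowell-Mansouri action is the case of nonzero constant curvature. For Einstein gravity we also find a necessary and sufficient condition for the canonical energy to have a gauge invariant local density. Perturbations of the Kerr black hole have both such a Lagrangian and such a density. Perturbations of black strings and black rings have no such Lagrangian.

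\bigskip

Pacs numbers: 04.20.Fy, 04.25.Nx, 04.70.Bw, 11.15.-q

\newpage

\noindent \textbf{1.- INTRODUCTION}

\smallskip

In Maxwell theory both the Lagrangian and the energy density are built from the field strength, so they are gauge invariant at each point. The usual Lagrangian and energy density of linearized gravity are invariant only after integration. It is natural to ask when this difference can be removed.

Nieto \cite{N} approached the analogy by expanding the MacDowell-Mansouri theory \cite{MM} about a flat frame. He concluded that linearized gravity is an abelian gauge theory with respect to the Lorentz subgroup of the de Sitter group only, and he recovered a Fierz-Pauli action in four dimensions. Backgrounds of constant curvature are by now well understood. For nonzero curvature and $n\geq 4$ the action is quadratic in invariant linearized curvatures \cite{MM,LV} (see \cite{Kido} for a recent use). For $n=3$ it is a Chern-Simons action \cite{CS}. In flat space the Fierz-Pauli Lagrangian is invariant only up to a divergence \cite{BK}. On more general backgrounds the kinematics is known: Khavkine \cite{Kh} constructed complete sets of local gauge invariants, and for Kerr these are explicit \cite{Kerr}. To our knowledge it has not been determined when the action can be written in terms of them.

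The situation is similar for conserved quantities. In flat space the graviton has no invariant stress tensor \cite{WW}. Hobson, Barker and Lasenby \cite{HBL} recently proved this for the whole class of the translation current in four dimensions, assuming constant coefficients and Poincar\'{e} covariance. Benedetti, Casini and Mag\'{a}n \cite{BCM} traced such obstructions to the action of a symmetry on generalized charges, and related obstructions for abelian gauge fields were classified by Barnich, Brandt and Henneaux \cite{BBH}. On black holes, the invariant energies that we know of use a mode decomposition or a nonlocal reduction \cite{Mon}, or are invariant only as integrals \cite{HW}. Finally, the Abbott-Deser charges \cite{AD} have invariant integrands on maximally symmetric spaces \cite{HHL,AT}. Altas and Tekin \cite{AT} point out that their construction does not extend directly to backgrounds with Weyl curvature.

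In this work we decide these three questions on every regular background, a class which contains all real-analytic ones. The answers involve a closed $(n-3)$-form $\kappa$, quadratic in the Killing vectors $k$. In Einstein gravity it is the twist, $\kappa(k,k)=-2\ast(k\wedge dk)$. We show that $\kappa$ is the coefficient of an abelian Chern-Simons term in the action, and that everything else in the action is strictly invariant. An invariant Lagrangian exists exactly when $\kappa$ is exact, and the same holds for invariant Abbott-Deser integrands. These results hold for every generally covariant metric Lagrangian, including the Lovelock family mentioned in \cite{N}. In Einstein gravity, the current of a Killing vector $\xi$ can be made invariant exactly when $\xi$ commutes with all local Killing vectors and $i_\xi\kappa$ is exact. In particular, the energy of gravitational perturbations of Kerr has a local gauge invariant density.

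The paper is arranged as follows. Section 2 collects the identities and tools that we need. Section 3 constructs the abelian gauge field. Section 4 treats the action and section 5 the currents. In section 6 we apply the results to the MacDowell-Mansouri theory and to black holes, and section 7 contains some closing remarks.

\bigskip

\noindent \textbf{2.- NOETHER CHARGES AND LOCAL FORMS}

\smallskip

Let $M$ be a connected oriented manifold of dimension $n\geq 3$, with a metric $g$ of any signature and volume form $\epsilon$. We identify vectors with 1-forms and put $\epsilon_\mu=i_{\partial_\mu}\epsilon$. The Hodge star obeys $\alpha\wedge\ast\beta=\langle\alpha,\beta\rangle\epsilon$, so that $i_\eta\ast\alpha=\ast(\alpha\wedge\eta)$. An expression is \emph{local} if it is a linear or multilinear differential operator of locally bounded order. Its coefficients may be any smooth functions on $M$.

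Let $L(g)$ be an $n$-form built covariantly from the metric, the curvature and finitely many of its derivatives. There are covariant forms $\Theta$ and $Q_\eta$, linear and local in $\delta g$ and in the vector field $\eta$, such that \cite{IW}
\begin{equation}
\delta L=E^{\mu\nu}\delta g_{\mu\nu}\,\epsilon+d\Theta(\delta g),\qquad
\Theta(\Lie_\eta g)-i_\eta L=dQ_\eta-2\eta_\mu E^{\mu\nu}\epsilon_\nu .
\label{IW}
\end{equation}
By Einstein gravity we mean $L=(R-2\Lambda)\epsilon$, for which
\begin{equation}
\Theta(h)=\vartheta^\mu\epsilon_\mu,\qquad
\vartheta_\mu=\nabla^\nu h_{\mu\nu}-\nabla_\mu h^\nu{}_\nu,\qquad
Q_\eta=-\ast d\eta .
\label{EH}
\end{equation}

From now on $g$ solves $E^{\mu\nu}=0$, and $\E^{\mu\nu}(h)$ is the linearization of $E^{\mu\nu}$. With the notation $h\cdot e=h_{\mu\nu}e^{\mu\nu}\epsilon$, the quadratic Lagrangian and its gauge transformations are
\begin{equation}
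L_2=\tfrac12\,h\cdot\E(h),\qquad \delta h=K\eta\equiv\Lie_\eta g .
\end{equation}
The operator $\E$ is formally self-adjoint and divergence free, and $\E K=0$. In particular
\begin{equation}
K\eta\cdot\E(h)=d\left(2\eta_\mu\E^{\mu\nu}(h)\epsilon_\nu\right).
\label{bianchi}
\end{equation}
We call an expression \emph{strictly invariant} if $h\to h+K\eta$ leaves it unchanged, with no use of the field equations and no exact term discarded.

For a local Killing vector $k$, let $U_k(h)=\delta_hQ_k-i_k\Theta(h)$. We vary the second equation of \eqref{IW} at $\eta=k$. Its left side gives $\Lie_k\Theta(h)-i_kd\Theta(h)=d\,i_k\Theta(h)$. Hence $U_k$ is an Abbott-Deser form,
\begin{equation}
dU_k(h)=2k_\mu\E^{\mu\nu}(h)\epsilon_\nu .
\label{AD}
\end{equation}
We need its value on a pure gauge field. Covariance gives $\delta_{K\eta}Q_k=\Lie_\eta Q_k-Q_{[\eta,k]}=\Lie_\eta Q_k+\Lie_kQ_\eta$. On the background, \eqref{IW} gives $\Theta(K\eta)=dQ_\eta+i_\eta L$ and $dQ_k=-i_kL$. Using $\Lie=di+id$ and $i_ki_\eta=-i_\eta i_k$ we obtain
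\begin{equation}
U_k(K\eta)=d\left(i_\eta Q_k+i_kQ_\eta\right).
\label{pure}
\end{equation}
If $\eta=k'$ is also a Killing vector, the left side vanishes. Therefore
\begin{equation}
\kappa(k,k')=i_kQ_{k'}+i_{k'}Q_k
\label{kappa}
\end{equation}
is a closed $(n-3)$-form. In Einstein gravity it is the twist familiar from \cite{Ger},
\begin{equation}
\kappa(k,k)=-2\ast(k\wedge dk).
\label{twist}
\end{equation}

We shall use three facts about forms with values in a flat vector bundle. Indices $I,J$ refer to a local parallel frame, and an exact 0-form is understood to be zero.

\smallskip

\emph{(T1) Radial gauge.} Let $r_x$ be the homotopy operator of the Poincar\'{e} lemma in normal coordinates centered at $x$. Near $x$ we have $A=d\,r_xA+r_x\,dA$ for a 1-form, and $\lambda=\lambda(x)+r_x\,d\lambda$ for a 0-form. Each derivative of $r_x\alpha$ at $x$ is a finite combination of derivatives of $\alpha$ at $x$, with coefficients smooth in $x$. Thus a local expression $P(A)$ invariant under $A\to A+d\lambda$ is local in $dA$, because $P(A)(x)=P(r_x\,dA)(x)$. In the same way, a linear local expression in $\lambda$ that vanishes on constants is local in $d\lambda$.

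\smallskip

\emph{(T2) Algebraic Poincar\'{e} lemma} \cite{Wald}. If $P(u)$ is a $p$-form with $p<n$, linear and local in an unconstrained field $u$ and closed for all $u$, then $P(u)=dR(u)$ with $R$ local. Indeed, the leading symbol $s(\zeta)$, of degree $r$, obeys $\zeta\wedge s=0$. This implies
\[
(n-p+r)\,s=\zeta\wedge i_{\partial_\mu}\frac{\partial s}{\partial\zeta_\mu}.
\]
So $s=0$ if $r=0$ or $p=0$. Otherwise we lower the order by subtracting an exact term, written with symmetrized covariant derivatives, and we repeat. Any further field in $P$ is carried along in the coefficients and enters $R$ locally.

\smallskip

\emph{(T3) Descent.} Let $\alpha_I$ be closed of degree $q\leq n-2$, and suppose that
\begin{equation}
dA^I\wedge\alpha_I=dS(dA)
\label{T3}
\end{equation}
for all $A$, with $S$ linear and local. Then $\alpha_I$ is exact. To see this, use (T2) to write $A^I\wedge\alpha_I-S(dA)=dR(A)$. Setting $A=d\lambda$ shows that $\lambda^I\alpha_I-R(d\lambda)$ is closed, so it equals $dR'(\lambda)$. The restriction of $R'$ to locally constant $\lambda$ has the form $\lambda^I\beta_I$, where $\beta$ is a globally defined bundle-valued form. Then $\alpha_I=d\beta_I$. This is the usual descent argument \cite{BBH}. It allows $\alpha_I$ to carry further flat indices or to depend locally on another field.

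\smallskip

All three constructions commute with isometries.

\bigskip

\noindent \textbf{3.- THE GAUGE FIELD AND ITS GROUP STRUCTURE}

\smallskip

This section adapts Khavkine's reduction of the Killing operator to a flat connection \cite{Kh}. On $V=T^\ast M\oplus\Lambda^2T^\ast M$ consider the Killing transport connection \cite{Kos}
\begin{equation}
D_\rho(v,w)=\left(\nabla_\rho v_\mu-w_{\rho\mu},\ \nabla_\rho w_{\mu\nu}+R_{\rho\sigma\mu\nu}v^\sigma\right),
\end{equation}
and define
\begin{equation}
j\eta=\left(\eta_\mu,\nabla_{[\mu}\eta_{\nu]}\right),\qquad
a_\rho(h)=\left(\tfrac12h_{\rho\mu},\ \nabla_{[\mu}h_{\nu]\rho}\right).
\end{equation}
The Ricci identity gives $a(K\eta)=Dj\eta$ \cite{Kh}. The parallel sections of $V$ are the $jk$ with $k$ a Killing vector. In flat space the second entry of $a(h)$ is, up to sign, the field $A_{\rho\mu\nu}$ of \cite{N}.

Let $\Omega$ be the curvature of $D$, and let $\kk_x\subset V_x$ be the common kernel of $\Omega$ and all its covariant derivatives at $x$. We call the background \emph{regular} if $\dim\kk_x$ is constant, and we assume this throughout. Every real-analytic background is regular \cite{Kos}. Indeed, if $s$ is parallel along an analytic curve and starts in $\kk_x$, then $(\nabla^r\Omega)s$ has zero Taylor series and vanishes along the curve.

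By semicontinuity of the rank, near each point $\kk$ is the kernel of a single map $\mathcal{R}_N=(\Omega,\ldots,\nabla^N\Omega)$. It is therefore a smooth subbundle. The identity
\begin{equation}
(\nabla^{r+1}\Omega)s=\nabla\left((\nabla^r\Omega)s\right)-(\nabla^r\Omega)Ds
\label{rec}
\end{equation}
shows that $D$ preserves $\kk$, and $D$ is flat there. Thus $\kk$ is the flat bundle of local Killing vectors. We write $k_I$ for a local basis of them.

Since $\Omega s$ is the covariant exterior derivative of $Ds$, induction with \eqref{rec} shows that $\mathcal{R}_Ns$ is local in $Ds$. Choose an auxiliary Riemannian metric, and let $\pi:V\to\kk$ be the orthogonal projection. We apply the pseudo-inverse of $\mathcal{R}_N$ on the open set where its kernel is $\kk$, and sum over $N$ with a partition of unity. This gives a local operator $Z$ with
\begin{equation}
Z(Ds)=(1-\pi)s .
\label{Z}
\end{equation}
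Now let $X(h)$ be the vector part of $Za(h)$, and put
\begin{equation}
A(h)=\pi\left(a(h)-DZa(h)\right)=A^I\,jk_I,\qquad F^I=dA^I .
\end{equation}
Writing $\pi j\eta=\lambda^I\,jk_I$, we find from \eqref{Z} that under $\delta h=K\eta$
\begin{equation}
\delta A^I=d\lambda^I,\qquad \delta X=\eta-\lambda^Ik_I .
\label{gauge}
\end{equation}

In the other direction, any $\kk$-valued 1-form defines a metric perturbation of Kaluza-Klein type,
\begin{equation}
H(A)_{\mu\nu}=A^I_\mu k_{I\nu}+A^I_\nu k_{I\mu},\qquad H(d\lambda)=K(\lambda^Ik_I).
\label{H}
\end{equation}
For closed $A$ these are the 1-form symmetries studied in \cite{HHL}. We define $\phi(h)$ by
\begin{equation}
h=\phi+H(A)+KX .
\label{split}
\end{equation}
By \eqref{gauge} and \eqref{H}, both $\phi$ and $F$ are strictly invariant. Near any point $x$, the field $h$ is gauge equivalent to
\begin{equation}
h^{(x)}=\phi+H(r_xF)=h-K\left(X+(r_xA)^Ik_I\right),
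\label{hx}
\end{equation}
so every strictly invariant local expression is local in $\phi$ and $F$.

We see that the whole Killing algebra is gauged as an abelian algebra. Its Lie bracket only describes how rigid isometries rotate the index $I$. No partial contraction is needed. In fact, the partially contracted brackets (33)-(35) of \cite{N} violate the Jacobi identity for $n\geq3$, since they make the Lorentz generators commute while acting on the remaining generators by non-commuting matrices.

We call a Lie group $G$ of orientation-preserving isometries \emph{admissible} if it acts properly, or if $g$ has constant curvature. In the first case the auxiliary metric and the partition of unity can be chosen $G$-invariant \cite{Pal}. In the second case $\kk=V$ and we take $Z=0$. In both cases $\phi$, $A$ and $X$ are $G$-equivariant.

\bigskip

\noindent \textbf{4.- THE ACTION STRUCTURE AND THE TWIST OBSTRUCTION}

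\smallskip

Write $U_I=U_{k_I}$ and $\kappa_{IJ}=\kappa(k_I,k_J)$. Then $\kappa$ is a closed form with values in the flat bundle $S^2\kk^\ast$, and it defines a class
\begin{equation}
[\kappa]\in H^{n-3}(M;S^2\kk^\ast).
\end{equation}
From \eqref{AD} and \eqref{H} we have, for any $A$ and $h$,
\begin{equation}
H(A)\cdot\E(h)=A^I\wedge dU_I(h).
\label{pair}
\end{equation}

The main step is to compute $U_I(H(A))$. By (T1) there is a local operator $q$ such that $Q_{\lambda^Jk_J}=\lambda^JQ_{k_J}+q(d\lambda)$. Putting $\eta=\lambda^Jk_J$ in \eqref{pure} gives
\begin{equation}
U_I(H(d\lambda))=d\lambda^J\wedge\kappa_{IJ}+d\,i_{k_I}q(d\lambda).
\end{equation}
Hence $U_I(H(A))-A^J\wedge\kappa_{IJ}-d\,i_{k_I}q(A)$ vanishes when $A$ is exact. By (T1) it is a local expression $N_I(F)$, so that
\begin{equation}
U_I(H(A))=N_I(F)+A^J\wedge\kappa_{IJ}+d\,i_{k_I}q(A).
\label{N}
\end{equation}
Put $W_I=U_I(\phi)+N_I(F)$. For $h$ of the form \eqref{split}, the Killing components of the field equations become
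\begin{equation}
2k_{I\mu}\E^{\mu\nu}(h)\epsilon_\nu=dU_I(h)=dW_I+F^J\wedge\kappa_{IJ},
\label{MCS}
\end{equation}
which have the Maxwell-Chern-Simons form.

We now insert \eqref{split} in the first factor of $h\cdot\E(h)$. The term with $KX$ is exact by \eqref{bianchi}. The term with $H(A)$ is given by \eqref{pair} and \eqref{MCS}, and $A^I\wedge dW_I=F^I\wedge W_I-d(A^I\wedge W_I)$. This proves our first result.

\smallskip

\noindent\textbf{Result A.} \emph{For every generally covariant metric Lagrangian and every regular vacuum background, up to an exact local form,}
\begin{equation}
L_2=L_0(\phi,F)+\tfrac12A^I\wedge F^J\wedge\kappa_{IJ},\qquad
L_0=\tfrac12\,\phi\cdot\E(h)+\tfrac12F^I\wedge W_I .
\label{A}
\end{equation}
\emph{The term $L_0$ is strictly invariant.}

\smallskip

The derivation remains valid if $\phi$, $A$ and $X$ in \eqref{split} are regarded as independent fields. As a function of $\phi$ and $F$, the form $L_0$ involves no auxiliary choice and is covariant under orientation-preserving isometries.

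In Einstein gravity $N_I$ is easily found. Put $T_{\mu\nu\rho}=F^I_{\mu\nu}k_{I\rho}$ and $t_\mu=T_{\mu\rho}{}^\rho$. At the center of the radial gauge, $h=H(A)$ obeys $h=0$, $\nabla_\mu h_{\nu\rho}=T_{\mu(\nu\rho)}$ and $\vartheta=-\frac32t$. At that point $U_k=-\ast\left(d(i_kh)+\vartheta\wedge k\right)$, while $q(A)=-\ast(A^J\wedge k_J)$. Substitution in \eqref{N} gives $N_I=\ast n_I$, with
\[
n_{I\mu\nu}=-k_I^\rho\left(T_{\mu\nu\rho}+T_{\mu\rho\nu}-T_{\nu\rho\mu}\right)+4t_{[\mu}k_{|I|\nu]} .
\]
Therefore
\begin{equation}
\tfrac12F^I\wedge N_I=-\left(\tfrac14T^{\mu\nu\rho}T_{\mu\nu\rho}+\tfrac12T^{\mu\nu\rho}T_{\mu\rho\nu}-t^\mu t_\mu\right)\epsilon ,
\label{tele}
\end{equation}
which is the quadratic form of teleparallel gravity.

We next ask when the Chern-Simons term can be removed. If $\kappa_{IJ}=d\sigma_{IJ}$, then \eqref{A} and \eqref{MCS} give the strictly invariant forms
\begin{equation}
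L'=L_0+\tfrac12F^I\wedge F^J\wedge\sigma_{IJ},\qquad
P_I=W_I+F^J\wedge\sigma_{IJ}.
\label{Lprime}
\end{equation}
Here $L'-L_2$ is exact and $dP_I=dU_I$. By (T2), $P_I-U_I$ is exact, so $P_I$ gives the same charges as $U_I$.

Conversely, let $L'$ be any strictly invariant quadratic local Lagrangian with Euler-Lagrange expression $\E(h)$. By \eqref{H} and (T1), $L'(H(A))$ is local in $F$. Its Euler-Lagrange expression with respect to $A^I$ therefore has the form $dN'_I(F)$, with $N'$ local. By the chain rule and \eqref{pair}, the same expression equals $dU_I(H(A))$. Comparison with \eqref{N} gives
\begin{equation}
F^J\wedge\kappa_{IJ}=d\left(N'_I(F)-N_I(F)\right).
\label{conv}
\end{equation}
If we start instead from a strictly invariant $P_I$ with $dP_I=dU_I$, then \eqref{conv} holds with $N'_I(F)=P_I(H(A))$. In either case (T3) gives $\kappa_{IJ}=d\sigma_{IJ}$, and we may symmetrize $\sigma$ in $I,J$. Every step preserves equivariance. We have obtained the following criterion.

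\smallskip

\noindent\textbf{Result B.} \emph{Under the hypotheses of Result A, the following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{$[\kappa]=0$;}
\item[(b)] \emph{$\E(h)$ is the Euler-Lagrange expression of a strictly invariant quadratic local Lagrangian;}
\item[(c)] \emph{there is a strictly invariant $\kk^\ast$-valued form $P_I(h)$, linear and local in $h$, with $dP_I=2k_{I\mu}\E^{\mu\nu}(h)\epsilon_\nu$.}
\end{enumerate}
\emph{For an admissible group $G$, the Lagrangian in} (b) \emph{or the form in} (c) \emph{can be chosen $G$-equivariant if and only if $\kappa$ has a $G$-invariant primitive.}

\bigskip

\noindent \textbf{5.- GAUGE INVARIANT ENERGY CURRENTS}

\smallskip

Let $\xi$ be a global Killing vector. The symmetry $\delta h=\Lie_\xi h$ of $L_2$ has a quadratic Noether current $J_\xi$, which we normalize by
\begin{equation}
dJ_\xi=\Lie_\xi h\cdot\E(h).
\end{equation}
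For a time translation its integral is the canonical energy, up to normalization and boundary terms \cite{HW}. We write $f\approx0$ if $f(h)=b(\E(h),h)$ with $b$ bilinear and local. A quadratic local form $J$ \emph{represents} $J_\xi$ if $J\approx J_\xi+dB$ with $B$ local. It is \emph{invariant on shell} if its polarization obeys $J(h,K\eta)=b_0(\E(h),\eta)$ with $b_0$ local. We call $\xi$ \emph{central} if it commutes with every local Killing vector.

Suppose first that $\xi$ is central. Then $\Lie_\xi$ acts on $F^I$ and $\kappa_{IJ}$ component by component, and $\Lie_\xi\kappa_{IJ}=0$. In particular $i_\xi\kappa$ is closed. Regard $\phi$ and $A$ as independent, with $h=\phi+H(A)$. By \eqref{A} and \eqref{pair}, the variation of $L_0$ has the form
\begin{equation}
\delta L_0=\delta\phi\cdot\E(h)+\delta F^I\wedge G_I+d\theta,\qquad
dG_I=dU_I(h)-F^J\wedge\kappa_{IJ},
\label{var}
\end{equation}
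where $G_I$ and $\theta$ are local in $\phi$, $F$ and their variations. Take $\delta\phi=\Lie_\xi\phi$ and $\delta F=\Lie_\xi F=d\,i_\xi F$, so that $\delta L_0=d\,i_\xi L_0$. As in Maxwell theory, define
\begin{equation}
\mathcal{J}(\phi,F)=i_\xi L_0-\theta-i_\xi F^I\wedge G_I .
\end{equation}
The $(n+1)$-form $F^I\wedge F^J\wedge\kappa_{IJ}$ is zero. Contracting it with $\xi$ gives $2\,i_\xi F^I\wedge F^J\wedge\kappa_{IJ}=-F^I\wedge F^J\wedge i_\xi\kappa_{IJ}$. With \eqref{pair} and \eqref{var} we then find
\begin{equation}
d\mathcal{J}=\left(\Lie_\xi\phi+H(i_\xi F)\right)\cdot\E(h)+\tfrac12F^I\wedge F^J\wedge i_\xi\kappa_{IJ}.
\label{star}
\end{equation}

Now substitute the fields $\phi(h)$ and $A(h)$ of section 3. By \eqref{split},
\[
\Lie_\xi\phi+H(i_\xi F)=\Lie_\xi h-K\left([\xi,X]+(i_\xi A^I)k_I\right).
\]
If $i_\xi\kappa=d\tau$, it follows from \eqref{star}, \eqref{bianchi} and (T2) that the strictly invariant form
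\begin{equation}
J=\mathcal{J}-\tfrac12F^I\wedge F^J\wedge\tau_{IJ}
\label{J}
\end{equation}
represents $J_\xi$. For $n\leq4$ the last term is absent.

We prove the converse for Einstein gravity, in four steps.

\smallskip

\emph{Step 1: the identities obeyed by $\E$.} Let $h(\zeta)$ be a polynomial annihilated by the principal symbol of $\E$. For $n\geq3$ this means
\[
\zeta^2h_{\mu\nu}=\zeta_\mu u_\nu+\zeta_\nu u_\mu,\qquad u_\nu=\zeta^\rho h_{\rho\nu}-\tfrac12\zeta_\nu h^\rho{}_\rho .
\]
The polynomial $\zeta^2$ is irreducible, so the diagonal components show that it divides $u$. Hence $h_{\mu\nu}=\zeta_\mu v_\nu+\zeta_\nu v_\mu$ for a unique polynomial $v$. Transposing this statement and using induction on $r$, we recover the known fact \cite{Gas} that the complex of jet bundles
\begin{equation}
\mathrm{Jet}^{r+2}(S^2T^\ast M)\xrightarrow{\ \E\ }\mathrm{Jet}^{r}(S^2TM)\xrightarrow{\ \mathrm{div}\ }\mathrm{Jet}^{r-1}(TM)\longrightarrow0
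\label{jets}
\end{equation}
is exact. After choosing a splitting, the $r$-jet of any symmetric tensor $e$ is the sum of an element in the image of $\E$ and a linear function of the jet of $\mathrm{div}\,e$. In particular, a local operator that annihilates the image of $\E$ factors through $\mathrm{div}$. Taking adjoints, a local operator annihilated by $\E$ has the form $KY$ with $Y$ local. The factorizations through $\mathrm{div}$ are pointwise, so they patch with a partition of unity when the order is only locally bounded.

\smallskip

\emph{Step 2: passage to a strictly invariant current.} Let $J$ represent $J_\xi$ and be invariant on shell. Define $J_0(h)(x)=J(h^{(x)})(x)$, with $h^{(x)}$ as in \eqref{hx}. Then $J_0$ is strictly invariant and $J_0\approx J$, so $dJ_0=b(\E(h),h)$ for some $b$. Since $dJ_0$ and $\E(h)$ are strictly invariant, we may replace the second argument by $h^{(x)}$ at each $x$. We may therefore assume that $b(e,h)$ is strictly invariant in $h$ for every $e$. Integrating by parts to remove the derivatives from $e$, we obtain a strictly invariant $J_1\approx J$ and a local operator $\Delta$ with
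\begin{equation}
dJ_1=\Delta h\cdot\E(h),\qquad \Delta K=0 .
\end{equation}

\emph{Step 3: $\xi$ is central.} Write $J_1-J_\xi-dB=b_1(\E(h),h)$ and set
\[
c(e,h)=(\Delta h-\Lie_\xi h)\cdot e-d\,b_1(e,h).
\]
Then $c(\E(h),h)=0$, and polarization gives $c(\E(h'),h)=-c(\E(h),h')$. We split the jet of $e$ as in Step 1, with $r$ at least the order of $c$. This gives $c(e,h)=c_1(\mathrm{div}\,e,h)+c_2(e,\E(h))$ with $c_1$ and $c_2$ local. Removing the derivatives from $e$ on both sides, we get
\begin{equation}
\Delta=\Lie_\xi+KY+C\E
\end{equation}
for local operators $Y$ and $C$.

The form $C\E(h)\cdot\E(h)$ is now exact, and varying it gives $\E(C+C^\dagger)\E=0$. By Step 1, $(C+C^\dagger)\E$ factors through $K$. We absorb this part in $Y$ and take $C$ skew-adjoint. Then $Ce\cdot e=d\,m(e,e)$ with $m$ local. The form $J_2=J_1-m(\E(h),\E(h))$ is strictly invariant and obeys
\begin{equation}
dJ_2=(\Lie_\xi h+KYh)\cdot\E(h).
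\label{J2}
\end{equation}
The condition $\Delta K=0$ says that $[\xi,\eta]+YK\eta$ is a Killing vector for every $\eta$. If $\eta$ is supported in a small ball, this Killing vector vanishes on an open set, and hence everywhere. By locality,
\begin{equation}
YK\eta=-[\xi,\eta]
\label{YK}
\end{equation}
for all $\eta$. Taking $\eta$ to be a local Killing vector shows that $\xi$ is central.

\smallskip

\emph{Step 4: $i_\xi\kappa$ is exact.} There is nothing to prove for $n=3$, so let $n\geq4$. For $h=H(A)$ we have
\[
\Lie_\xi h+KYh=H(i_\xi F)+KY'(A),\qquad Y'(A)=YH(A)+(i_\xi A^I)k_I .
\]
By \eqref{YK}, $Y'(d\lambda)=0$, so $Y'$ is local in $F$. Subtract \eqref{J2} from \eqref{star} at $\phi=0$ and use \eqref{bianchi}. After polarization this gives
\begin{equation}
F^I\wedge F'^J\wedge i_\xi\kappa_{IJ}=dS(F,F')
\end{equation}
for all $F=dA$ and $F'=dA'$, with $S$ local. Apply (T3) in $A$, with $\alpha_I=F'^J\wedge i_\xi\kappa_{IJ}$. The data depend on $A'$ only through $F'$, so $\alpha_I=d\beta_I(F')$ with $\beta$ local. A second application of (T3), now in $A'$, shows that $i_\xi\kappa$ is exact. This completes the proof of our third result.

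\smallskip

\noindent\textbf{Result C.} \emph{In Einstein gravity on a regular vacuum background, the following are equivalent for a Killing vector $\xi$:}
\begin{enumerate}
\item[(a)] \emph{$\xi$ is central and $i_\xi\kappa$ is exact (for $n=4$, zero);}
\item[(b)] \emph{$J_\xi$ has a strictly invariant local representative;}
\item[(c)] \emph{$J_\xi$ has a local representative that is invariant on shell.}
\end{enumerate}
\emph{That} (a) \emph{implies} (b) \emph{holds for every generally covariant metric Lagrangian.}

\smallskip

The necessity of centrality is a classical, curved-space form of the mechanism of \cite{BCM}, since a non-central $\xi$ rotates the charges $U_I$ among themselves. Result C shows that the twist is the only other obstruction.

\bigskip

\noindent \textbf{6.- THE MACDOWELL-MANSOURI ACTION AND BLACK HOLES}

\smallskip

We now apply these results to Einstein gravity.

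\smallskip

\emph{Constant curvature.} Let the sectional curvature be $c$. Here $A=a(h)$, and direct substitution gives $X=0$, $\phi=0$ and $T_{\mu\nu\rho}=0$. The last equation is the vanishing of the linearized torsion. By \eqref{tele}, $L_0=0$. Thus in every dimension the quadratic action is the Chern-Simons term alone.

For $n=3$, $\kappa$ is a constant quadratic form. It is nonzero because $k$ and $dk$ are arbitrary at a point. We recover the linearization of \cite{CS}, and no strictly invariant Lagrangian exists.

For $n\geq4$, a Killing vector obeys $\nabla_\rho\,dk=-2c\,e_\rho\wedge k$, where $e_\rho=g_{\rho\mu}dx^\mu$. It follows that $d\ast(dk\wedge dk)=4c(n-3)\ast(k\wedge dk)$. If $c\neq0$, we have the invariant primitive
\begin{equation}
\sigma(k,k)=-\frac{\ast(dk\wedge dk)}{2c(n-3)} .
\end{equation}
Put $F^{ab}=F^I\nabla^ak_I^b$, which up to sign is the linearization of $R^{ab}-c\,e^a\wedge e^b$, and put $\epsilon_{abcd}=i_di_ci_bi_a\epsilon$. Then \eqref{Lprime} becomes
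\begin{equation}
L'=-\frac{1}{4c(n-3)}\,F^{ab}\wedge F^{cd}\wedge\epsilon_{abcd}.
\label{MM}
\end{equation}
This is the linearized MacDowell-Mansouri Lagrangian. Its $\epsilon$ tensor is therefore a twist potential of the background. The coefficient provides a check on \eqref{A}. For $n=4$ and $\Lambda=3c$, replacing $F^{ab}$ by $R^{ab}-c\,e^a\wedge e^b$ in \eqref{MM} gives $(R-2\Lambda)\epsilon$ plus a multiple of the Euler form.

\smallskip

\emph{Minkowski space.} For $n\geq4$ the Poincar\'{e} lemma gives a primitive of $\kappa$. So there is a strictly invariant Lagrangian with explicit dependence on the coordinates. Now take $k=\partial_0+x^1\partial_2-x^2\partial_1$, for which
\begin{equation}
\kappa(k,k)=\pm4\,dx^3\wedge\cdots\wedge dx^{n-1}.
\end{equation}
This has a nonzero period on $\mathbb{R}^{1,2}\times T^{n-3}$, where no strictly invariant Lagrangian can then exist. A translation invariant Lagrangian on Minkowski space would descend to this quotient, so none of those is strictly invariant either.

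The Poincar\'{e} and (anti-)de Sitter algebras have trivial center. By Result C, no nonzero Killing vector of these spaces has an invariant local current. For the Fierz-Pauli theory this extends the conclusion of \cite{HBL} to all $n\geq3$, all Killing vectors and arbitrary smooth coefficients.

\smallskip

\emph{Black holes.} For $n=4$ the class $[\kappa]$ lies in a first cohomology group. Hence \emph{every simply connected regular Einstein four-manifold has a strictly invariant Lagrangian and strictly invariant Abbott-Deser forms.} The twist potentials $\sigma_{IJ}$ enter \eqref{Lprime} as position dependent theta angles. The same existence statement holds on the exterior of a Myers-Perry black hole \cite{MP} in any dimension. That region has the homotopy type of $S^{n-2}$, so $\kk$ is trivial and $H^{n-3}$ vanishes.

Consider Kerr with nonzero mass and spin, on the region $r>0$ of the ingoing coordinates. This region is simply connected and includes the axis and the future horizon. Its local Killing vectors are spanned by $\partial_t$ and $\partial_\varphi$ \cite{Kerr}, so all of them are central, and the group $\mathbb{R}\times U(1)$ acts properly. In Boyer-Lindquist coordinates any two Killing 1-forms $k$ and $\xi$ are combinations of $dt$ and $d\varphi$. Thus $k\wedge\xi$ is proportional to $dt\wedge d\varphi$, while each term of $dk$ contains $dt$ or $d\varphi$. Therefore
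\begin{equation}
i_\xi\kappa(k,k)=-2\ast(k\wedge dk\wedge\xi)=0,
\label{circ}
\end{equation}
and by continuity this holds on the whole region. It also gives $\Lie_\xi\sigma_{IJ}=0$. We conclude that \emph{perturbations of Kerr have a stationary, axisymmetric, strictly invariant Lagrangian, and strictly invariant local currents of energy and angular momentum.}

For Schwarzschild the Killing algebra is $\mathbb{R}\oplus so(3)$. Each element is a combination of $\partial_t$ and a rotation about some axis, so \eqref{circ} holds for $\xi=\partial_t$. The energy therefore has an invariant local current. The angular momenta do not, because the rotations are not central.

\smallskip

\emph{Black strings and rings.} For $n\geq5$ consider the black string
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{n-3}+dz^2,\qquad f=1-(r_0/r)^{n-4}.
\end{equation}
For $k=\partial_t+\partial_z$ we have $k\wedge dk=-f'\,dz\wedge dr\wedge dt$, and so
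\begin{equation}
\int_{S^{n-3}}\kappa(k,k)=\pm2(n-4)\,r_0^{n-4}\,\mathrm{Vol}(S^{n-3})\neq0 .
\end{equation}
There is no strictly invariant Lagrangian on the exterior, whether or not $z$ is periodic.

More generally, let a Killing vector $\chi$ vanish on a bifurcation surface $\Sigma$, with temperature $T_H\neq0$. Let $k$ be a Killing vector tangent to $\Sigma$. By \eqref{kappa} and \eqref{EH}, the pullback of $\kappa(\chi,k)$ to $\Sigma$ is
\begin{equation}
\pm4\pi T_H\,i_k\epsilon_\Sigma ,
\end{equation}
where $\epsilon_\Sigma$ is the area form. So $[\kappa]\neq0$ whenever $k$ has nonzero flux through a closed hypersurface of $\Sigma$. Since $\kappa$ is closed, that cycle may be pushed into the exterior. For the black ring \cite{ER}, $\Sigma=S^1\times S^2$ and the rotation along $S^1$ is everywhere transverse to $S^2$. The black ring is therefore obstructed as well.

\bigskip

\noindent \textbf{7.- FINAL COMMENTS}

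\smallskip

On a regular background, linearized gravity is a theory of an invariant tensor $\phi$ and an abelian gauge field with values in the Killing vectors. The failure of its Lagrangian to be strictly invariant can be confined to one Chern-Simons term, and the class $[\kappa]$ decides whether that term can be removed. This accounts at once for the MacDowell-Mansouri action, for the absence of a translation invariant flat analogue, and for the special role of three dimensions.

Some limits should be stated. We have not treated smooth backgrounds on which $\dim\kk_x$ jumps, and the converse in Result C is proved only for Einstein gravity. The forms \eqref{Lprime} and \eqref{J} are not unique, since they depend on the choices made in section 3. They generally contain higher derivatives of $h$, although the field equations are unchanged. They also contain inverse powers of the background curvature, as \eqref{MM} does. This is why the Kerr current does not conflict with the flat space theorems \cite{WW,HBL}. We make no claim about its positivity.

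It would be useful to write the Kerr current in terms of the invariants of \cite{Kerr} and to find its lowest possible order. One may also ask whether the duality for linearized gravity that motivated \cite{N} extends to curved backgrounds, with the twist potentials $\sigma_{IJ}$ in the role of theta angles.

\begin{thebibliography}{99}

\bibitem{N} J. A. Nieto, \emph{Linearized gravity as a gauge theory}, arXiv preprint (November 2003).

\bibitem{MM} S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. \textbf{38}, 739 (1977).

\bibitem{LV} V. E. Lopatin and M. A. Vasiliev, Mod. Phys. Lett. A \textbf{3}, 257 (1988).

\bibitem{Kido} N. Kido, \emph{Higher-form symmetries of linearized gravity in maximally symmetric spaces}, arXiv:2610.04218.

\bibitem{CS} A. Ach\'{u}carro and P. K. Townsend, Phys. Lett. B \textbf{180}, 89 (1986); E. Witten, Nucl. Phys. B \textbf{311}, 46 (1988).

\bibitem{BK} M. R. Baker and S. Kuzmin, \emph{A connection between linearized Gauss-Bonnet gravity and classical electrodynamics}, arXiv:1811.00394.

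\bibitem{Kh} I. Khavkine, \emph{Compatibility complexes of overdetermined PDEs of finite type, with applications to the Killing equation}, arXiv:1805.03751.

\bibitem{Kerr} S. Aksteiner and T. B\"{a}ckdahl, Phys. Rev. Lett. \textbf{121}, 051104 (2018); S. Aksteiner, L. Andersson, T. B\"{a}ckdahl, I. Khavkine and B. Whiting, \emph{Compatibility complex for black hole spacetimes}, arXiv:1910.08756.

\bibitem{WW} S. Weinberg and E. Witten, Phys. Lett. B \textbf{96}, 59 (1980); S. Deser and J. McCarthy, Class. Quantum Grav. \textbf{7}, L119 (1990).

\bibitem{HBL} M. Hobson, W. Barker and A. Lasenby, \emph{Bessel-Hagen currents, reducibility charges, and local gravitational energy}, arXiv:2610.13700.

\bibitem{BCM} V. Benedetti, H. Casini and J. M. Mag\'{a}n, \emph{Generalized symmetries and Noether's theorem in QFT}, arXiv:2205.03412.

\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, \emph{Conserved currents and gauge invariance in Yang-Mills theory}, hep-th/9411202; \emph{Local BRST cohomology in gauge theories}, hep-th/0002245.

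\bibitem{Mon} V. Moncrief, Ann. Phys. \textbf{88}, 323 (1974); J. Jezierski, gr-qc/9801068.

\bibitem{HW} S. Hollands and R. M. Wald, Commun. Math. Phys. \textbf{321}, 629 (2013).

\bibitem{AD} L. F. Abbott and S. Deser, Nucl. Phys. B \textbf{195}, 76 (1982).

\bibitem{HHL} C. Hull, M. L. Hutt and U. Lindstr\"{o}m, \emph{Charges and topology in linearised gravity}, arXiv:2401.17361; \emph{Generalised symmetries in linear gravity}, arXiv:2409.00178.

\bibitem{AT} E. Altas and B. Tekin, \emph{New approach to conserved charges of generic gravity in AdS}, arXiv:1811.11525; \emph{Conserved gravitational charges as curvature fluxes}, arXiv:2607.25646.

\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D \textbf{50}, 846 (1994); \textbf{52}, 4430 (1995).

\bibitem{Ger} R. Geroch, J. Math. Phys. \textbf{12}, 918 (1971); G. W. Gibbons and S. W. Hawking, Commun. Math. Phys. \textbf{66}, 291 (1979).

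\bibitem{Wald} R. M. Wald, J. Math. Phys. \textbf{31}, 2378 (1990).

\bibitem{Kos} B. Kostant, Trans. Amer. Math. Soc. \textbf{80}, 528 (1955); K. Nomizu, Ann. Math. \textbf{72}, 105 (1960).

\bibitem{Pal} R. S. Palais, Ann. Math. \textbf{73}, 295 (1961).

\bibitem{Gas} J. Gasqui, Compositio Math. \textbf{47}, 43 (1982).

\bibitem{MP} R. C. Myers and M. J. Perry, Ann. Phys. \textbf{172}, 304 (1986).

\bibitem{ER} R. Emparan and H. S. Reall, Phys. Rev. Lett. \textbf{88}, 101101 (2002).

\end{thebibliography}

\end{document}
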